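\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\MA}{\mathrm{MA}_{\omega_1}}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\hot}{\mathfrak}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Menger spaces and concentrated sets]{Products of Menger spaces and concentrated sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that finite products of Menger metrizable spaces are always Menger if and only if no set of reals is $\hot d$-concentrated on two disjoint Menger sets. A companion condition at $\w_1$ determines whether products of separable metrizable spaces with arbitrary Menger spaces are Lindel\"of. We also show that $\MA$ makes the product of every Hurewicz space with every separable metrizable space Lindel\"of, whereas under MA this fails for Menger spaces.
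\end{abstract}

\maketitle

\section{Introduction}

A space $X$ is \emph{Menger} if from any open covers $\U_n$, $n\in\w$, one can select finite subfamilies $\V_n$ so that each point of $X$ lies in $\bigcup\V_n$ for some $n$. It is \emph{Hurewicz} if ``for some $n$'' can be replaced with ``for all but finitely many $n$''. Both properties lie between $\sigma$-compactness and the Lindel\"of property. We assume no separation axioms.

Whether the product of two Menger metrizable spaces must be Menger is independent of ZFC. Counterexamples exist under CH \cite{JMSS}, and more generally under $\hot d\leq\hot r$ \cite{ST17}. On the other hand, Zdomskyy \cite{Zdo18} showed that there are none in the Miller model. His argument combines the inequality $\hot u<\hot g$ with an analysis of forcing names, and he asked whether some combinatorial principle, ranging from $\hot u<\hot g$ down to $\hot u<\hot d$, would suffice by itself. The weakest of these does not \cite{STZ}. Our main result identifies a principle which is both necessary and sufficient.

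A set $A\subset 2^\w$ is \emph{$\kappa$-concentrated on} $Z\subset 2^\w$ if $|A|=\kappa$ and $|A\setminus O|<\kappa$ for every open $O\supset Z$. We do not require $Z$ to be countable or to be contained in $A$.

\begin{theorem}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item All products of two Menger metrizable spaces are Menger.
\item All Lindel\"of products of two Menger spaces are Menger.
\item The intersection of any two Menger subsets of $2^\w$ is Menger.
\item No set is $\hot d$-concentrated on each of two disjoint Menger subsets of $2^\w$.
\end{enumerate}
If $\hot d=\hot c$ and this cardinal is regular, they are also equivalent to:
\begin{enumerate}
\item[(5)] Whenever $X,Z\subset 2^\w$ are disjoint Menger sets, $X$ can be covered by fewer than $\hot d$ compact sets missing $Z$.
\end{enumerate}
\end{theorem}

The closest earlier result is due to Szewczak and Tsaban \cite[Theorem~2.7]{ST17}, who obtain non-Menger products from sets which are $\hot d$-concentrated on a countable set. Theorem~\ref{main} shows that once ``countable'' is relaxed to ``Menger'', concentration is the only obstruction. It also locates the role of $\hot u<\hot g$: this inequality yields the instances of (4) in which one of the two sets is countable (Proposition~\ref{countable}).

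Next we let only one factor be metrizable. The positive results of \cite{Zdo18} and \cite{RZ} apply to general spaces under the proviso that the product is Lindel\"of. For two non-metrizable factors this proviso cannot be dropped \cite{Tod95}. With one metrizable factor it turns out to be another statement about concentration.

\begin{theorem}\label{mixed}
The following conditions are equivalent.
\begin{enumerate}
\item The product of every separable metrizable space with every Menger space is Lindel\"of.
\item No $A\subset 2^\w$ is $\w_1$-concentrated on a Menger subset of $2^\w\setminus A$.
\end{enumerate}
Moreover, the product of every Menger metrizable space with every Menger space is Menger if and only if these conditions and those of Theorem~\ref{main} hold. In that case $\w_1<\hot b\leq\hot r<\hot d$.
\end{theorem}

Michael \cite{Mic63} found in ZFC a Lindel\"of space whose product with a separable metrizable space is not Lindel\"of; covering properties of examples of this kind are studied in \cite{ST19}. Fernandes and Mezabarba \cite{FM} recently proved that, consistently, the metrizable factor cannot be $\w^\w$. We restrict the other factor instead, and find that the Hurewicz and Menger properties behave in opposite ways.

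\begin{theorem}\label{ma}
\begin{enumerate}
\item Under $\MA$, the product of every separable metrizable space with every Hurewicz space is Lindel\"of.
\item If $\covM=\hot c>\w_1$, then for every $A\subset 2^\w$ of size $\w_1$ there is a regular Menger space $Y$ such that $A\times Y$ is not Lindel\"of.
\end{enumerate}
\end{theorem}

Both parts apply under MA and the negation of CH. For a Menger factor our results fall short of a full solution: they give an exact reformulation and necessary conditions, but we could not answer the following question.

\begin{question}
Does ZFC prove that there are a Menger metrizable space and a Menger space whose product is not Menger? Does it refute the conditions of Theorem~\ref{mixed}?
\end{question}

Cardinal characteristics are as in \cite{Bla10}, and the standard consequences of Martin's Axiom that we use can be found in \cite{Kun11}.

\section{Proofs}

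We identify $2^\w$ with $\mathcal P(\w)$, and each $a\in[\w]^\w$ with its increasing enumeration. The set of finite subsets of $\w$ is denoted by $\Fin$. Compact subsets of $[\w]^\w$ are bounded with respect to $\leq^*$. Since $2^\w\times 2^\w$ is homeomorphic to $2^\w$, conditions (3) and (4) of Theorem~\ref{main} may be applied to its subsets as well.

The first lemma lists well-known facts; see \cite{JMSS}, \cite{Rec94} and \cite[Lemma~2.1]{Zdo18}.

\begin{lemma}\label{basics}
\begin{enumerate}
\item The Menger and Hurewicz properties are preserved by closed subspaces, continuous images, countable unions, and products with compact spaces. In particular, if $Y$ has one of them, $K$ is compact and $E\subset K\times Y$ is closed, then the projection of $E$ to $K$ has it too.
\item A set $X\subset 2^\w$ is Menger if and only if no continuous image of $X$ in $[\w]^\w$ is dominating. In particular, $X$ is Menger if $|X|<\hot d$.
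\item If $Z\subset 2^\w$ is Hurewicz and $G\supset Z$ is a $G_\delta$-set, then $Z\subset F\subset G$ for some $\sigma$-compact $F$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{core}
Let $S$ be a Menger subspace of a space $W$. If $W\setminus O$ is Menger for every open $O\supset S$, then $W$ is Menger.
\end{lemma}
\begin{proof}
Use the covers with even indices to select finite families whose union $O$ contains $S$. Use those with odd indices to cover $W\setminus O$.
\end{proof}

The next reduction is essentially the one in \cite{RZ,Zdo18}. We give a direct argument.

\begin{lemma}\label{reduction}
If all products of two Menger subsets of $2^\w$ are Menger, then so are all Lindel\"of products of two Menger spaces.
\end{lemma}
\begin{proof}
Let $X,Y$ be Menger and $X\times Y$ Lindel\"of. It is enough to consider covers $\U_n=\{U^n_k\times V^n_k:k\in\w\}$ by open rectangles. For $x\in X$ put $s_x=\{\la n,k\ra:x\in U^n_k\}$. The set $\{\la s,x\ra:s\supset s_x\}$ is closed in $\mathcal P(\w\times\w)\times X$, so its projection $S$ to $\mathcal P(\w\times\w)$ is Menger. Define $t_y$ and $T$ in the same way from $Y$ and the sets $V^n_k$.

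For each $n$, the open sets $\{\la s,t\ra:\la n,k\ra\in s\cap t\}$, $k\in\w$, cover $S\times T$. As $S\times T$ is Menger, there is $g\in\w^\w$ such that every $s\cap t$ with $\la s,t\ra\in S\times T$ contains some $\la n,k\ra$ with $k\leq g(n)$. Taking $s=s_x$ and $t=t_y$, we see that the rectangles $U^n_k\times V^n_k$ with $k\leq g(n)$ cover $X\times Y$.
\end{proof}

Arbitrary labels can be attached to the points of a concentrated set without losing the Menger property. This gives one half of Theorem~\ref{main}.

\begin{lemma}\label{labels}
If some $A$ is $\hot d$-concentrated on disjoint Menger sets $Z_0,Z_1\subset 2^\w$, then there are two Menger subsets of $2^\w\times 2^\w$ whose intersection is not Menger.
\end{lemma}
\begin{proof}
Enumerate $A=\{x_\alpha:\alpha<\hot d\}$ without repetitions, and let $\{d_\alpha:\alpha<\hot d\}\subset[\w]^\w$ be dominating. Set
$$\Gamma=\{\la x_\alpha,d_\alpha\ra:\alpha<\hot d\},\qquad M_i=(Z_i\times 2^\w)\cup\Gamma\quad(i=0,1).$$
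Let $O\supset Z_i\times 2^\w$ be open. The projection of its complement to the first coordinate is a compact set missing $Z_i$, and hence contains fewer than $\hot d$ of the points $x_\alpha$. Thus $|M_i\setminus O|<\hot d$, and $M_i$ is Menger by Lemmas~\ref{basics} and~\ref{core}. However, $M_0\cap M_1=\Gamma$ projects onto a dominating subset of $[\w]^\w$.
\end{proof}

In the converse direction we apply condition (4) twice, first with one of the two sets countable and then in full.

\begin{proposition}\label{converse}
Assume condition (4) of Theorem~\ref{main}. If $X,Y\subset 2^\w$ are Menger, then so is $X\times Y$.
\end{proposition}
\begin{proof}
Otherwise there is a continuous $\psi:X\times Y\to[\w]^\w$ with dominating range. Let $E$ be the closure of its graph in $2^\w\times Y\times 2^\w$. Then $E$ is Menger. By the continuity of $\psi$,
\begin{equation}\label{graph}
x\in X\text{ and }\la x,y,a\ra\in E\quad\Longrightarrow\quad a=\psi(x,y).
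\end{equation}
Put
$$Z=\{x\in 2^\w:\exists y\in Y\ \exists a\in\Fin\ (\la x,y,a\ra\in E)\}.$$
This is a countable union of projections of closed subsets of $E$, so it is Menger. By (\ref{graph}) it is disjoint from $X$. For compact $F\subset 2^\w\setminus Z$ put
$$T_F=\{a\in 2^\w:\exists x\in F\ \exists y\in Y\ (\la x,y,a\ra\in E)\}.$$
This is a projection of a closed subset of $E$, so it is Menger too. By the definition of $Z$ it is disjoint from $\Fin$.

Fix a dominating family $\{d_\alpha:\alpha<\hot d\}$. Recursively choose $\la x_\alpha,y_\alpha\ra\in X\times Y$ such that $a_\alpha=\psi(x_\alpha,y_\alpha)$ satisfies
$$a_\alpha\not\leq^*d_\beta\ \text{ for }\beta\leq\alpha,\qquad a_\alpha\not\leq^*a_\beta\ \text{ for }\beta<\alpha.$$
This is possible because fewer than $\hot d$ functions are involved: some $h$ is dominated by none of them, and we may take $a_\alpha\geq^*h$. The $a_\alpha$ are distinct, and each bounded set contains fewer than $\hot d$ of them. Consequently, every subset of $\{a_\alpha:\alpha<\hot d\}$ of size $\hot d$ is $\hot d$-concentrated on $\Fin$.

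We claim that
\begin{equation}\label{few}
|\{\alpha:x_\alpha\in F\}|<\hot d\quad\text{for every compact }F\subset 2^\w\setminus Z.
\end{equation}
If not, then $\{a_\alpha:x_\alpha\in F\}$ is $\hot d$-concentrated on $\Fin$. Being a subset of $T_F$, it is also $\hot d$-concentrated on $T_F$, contrary to (4).

Finally, let $A=\{\la x_\alpha,a_\alpha\ra:\alpha<\hot d\}$. It has size $\hot d$ and is contained in $X\times 2^\w$. Every open set containing $Z\times 2^\w$ contains $(2^\w\setminus F)\times 2^\w$ for some compact $F\subset 2^\w\setminus Z$. So by (\ref{few}) the set $A$ is $\hot d$-concentrated on both of the disjoint Menger sets $X\times 2^\w$ and $Z\times 2^\w$. This contradicts (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Menger metrizable spaces are second countable, so (2) implies (1). The set $X\cap Y$ is homeomorphic to a closed subspace of $X\times Y$, so (1) implies (3). Lemma~\ref{labels} shows that (3) implies (4). Proposition~\ref{converse} and Lemma~\ref{reduction} show that (4) implies (2).

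Now let $\hot d=\hot c$ be regular. Suppose that $X,Z$ violate (5), and list the compact sets missing $Z$ as $\la F_\alpha:\alpha<\hot d\ra$. Singletons of $X$ are among these sets, so we can choose distinct points $x_\alpha\in X\setminus\bigcup_{\beta\leq\alpha}F_\beta$. They form a set which is $\hot d$-concentrated on both $X$ and $Z$. Thus (4) fails.

Conversely, assume (5) and let $A$ be $\hot d$-concentrated on disjoint Menger sets $Z_0,Z_1$. By Lemma~\ref{core}, $Z_0\cup(A\setminus Z_1)$ is Menger. Hence it is covered by fewer than $\hot d$ compact sets missing $Z_1$, each of which contains fewer than $\hot d$ points of $A$. By regularity $|A\setminus Z_1|<\hot d$. Symmetrically $|A\setminus Z_0|<\hot d$, so $|A|<\hot d$, a contradiction.
\end{proof}

We now relate condition (4) to cardinal characteristics. The first item below is the construction of bi-$\hot d$-unbounded sets from \cite{ST17}.

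\begin{proposition}\label{countable}
\begin{enumerate}
\item If $\hot d\leq\hot r$, then some set is $\hot d$-concentrated on two disjoint countable sets.
\item If $\hot u<\hot g$, then no set is $\hot d$-concentrated both on a countable set $Q$ and on a Menger set $Z\subset 2^\w\setminus Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Let $\mathcal G\subset[\w]^\w$ be nonempty and of size less than $\hot d$. Choose an increasing sequence $\la i_k:k\in\w\ra$ which is not dominated by any of the functions $k\mapsto g^k(k)$, $g\in\mathcal G$, where $g^k$ is the $k$th iterate. Then each set $S_g=\{k:i_{k+1}>g(i_k)\}$ is infinite. Since $|\mathcal G|<\hot r$, some $e\subset\w$ splits all of them. Put $a=\bigcup_{k\in e}[i_k,i_{k+1})$. For $k\in S_g\setminus e$ we have $a(i_k)\geq i_{k+1}>g(i_k)$, and the same holds for $\w\setminus a$ when $k\in S_g\cap e$. So no $g\in\mathcal G$ dominates $a$ or $\w\setminus a$.

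Fix a dominating family $\{d_\alpha:\alpha<\hot d\}\subset[\w]^\w$, and obtain $a_\alpha$ in this way from $\mathcal G=\{d_\beta:\beta\leq\alpha\}\cup\{a_\beta:\beta<\alpha\}$. Then $\{a_\alpha:\alpha<\hot d\}$ is $\hot d$-concentrated on $\Fin$ and on the family of cofinite sets.

2. Under $\hot u<\hot g$ the cardinal $\hot d=\hot g=\hot c$ is regular \cite[\S9]{Bla10}. Moreover, every Menger subset of a $G_\delta$-set $G\subset 2^\w$ is covered by $\hot u$ compact subsets of $G$ \cite[Theorem~4.4]{MTZ}. Suppose that $A$ is $\hot d$-concentrated on $Q$ and on $Z$. By Lemma~\ref{core}, $Z\cup(A\setminus Q)$ is Menger, so it is covered by $\hot u$ compact sets missing $Q$. Each contains fewer than $\hot d$ points of $A$, which is impossible.
\end{proof}

We turn to products with a non-metrizable factor.

\begin{lemma}\label{nonlindelof}
Let $X$ be separable metrizable and $Y$ Menger (resp.\ Hurewicz). If $X\times Y$ is not Lindel\"of, then some $A\subset 2^\w$ is $\w_1$-concentrated on a Menger (resp.\ Hurewicz) set $Z\subset 2^\w\setminus A$.
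\end{lemma}
\begin{proof}
As $X$ is a continuous image of a subspace of $2^\w$, we may assume that $X\subset 2^\w$. Let $\W$ be a family of open subsets of $2^\w\times Y$ which covers $X\times Y$, while no countable subfamily does. Since $Y$ is Lindel\"of, we can recursively choose $x_\xi\in X$ and countable $\W_\xi\subset\W$, for $\xi<\w_1$, such that $\{x_\xi\}\times Y$ is covered by $\W_\xi$ but not by $\bigcup_{\eta<\xi}\W_\eta$. The points $x_\xi$ are distinct.

Let $A=\{x_\xi:\xi<\w_1\}$ and $W=\bigcup_{\xi<\w_1}\bigcup\W_\xi$. Let $Z$ be the projection of $(2^\w\times Y)\setminus W$ to $2^\w$. Then $Z\cap A=\emptyset$, and $Z$ is Menger (resp.\ Hurewicz) by Lemma~\ref{basics}(1). If $F\subset 2^\w\setminus Z$ is compact, then $F\times Y$ is a Lindel\"of subspace of $W$. It is therefore covered by $\bigcup_{\eta<\xi_0}\W_\eta$ for some $\xi_0<\w_1$, and then $x_\xi\notin F$ for all $\xi\geq\xi_0$.
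\end{proof}

The converse uses Michael's device \cite{Mic63} of isolating points.

\begin{lemma}\label{michael}
If $A$ is $\w_1$-concentrated on a Menger set $Z\subset 2^\w\setminus A$, then $A\times Y$ is not Lindel\"of for some regular Menger space $Y$.
\end{lemma}
\begin{proof}
Let $Y=A\cup Z$, where the points of $A$ are isolated and those of $Z$ keep their usual neighbourhoods. This space is Hausdorff and zero-dimensional. Every open set containing $Z$ has countable complement, so $Y$ is Menger by Lemma~\ref{core}. The uncountable set $\{\la a,a\ra:a\in A\}$ is closed and discrete in $A\times Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mixed}]
Conditions (1) and (2) are equivalent by Lemmas~\ref{nonlindelof} and~\ref{michael}. Together with Theorem~\ref{main}(2), they imply that the product of a Menger metrizable space and a Menger space is Menger.

Conversely, suppose that all such products are Menger. Then the conditions of Theorem~\ref{main} hold, so $\hot r<\hot d$ by Proposition~\ref{countable}(1). In particular, all subsets of $2^\w$ of size $\w_1$ are Menger, and Lemma~\ref{michael} yields (2). Finally, if $\hot b=\w_1$, then an unbounded $\leq^*$-increasing $\w_1$-sequence in $[\w]^\w$ is $\w_1$-concentrated on $\Fin$, contrary to (2). The inequality $\hot b\leq\hot r$ holds in ZFC.
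\end{proof}

The next lemma is the main step towards Theorem~\ref{ma}. Its proof is in the spirit of Kunen's method of making a gap indestructible, with triples in place of pairs. For distinct $x,y\in 2^\w$ let $\Delta(x,y)=\min\{n:x(n)\neq y(n)\}$.

\begin{lemma}\label{freeze}
Assume $\MA$. Let $A\subset 2^\w$ have size $\w_1$ and let $Z\subset 2^\w\setminus A$ be Hurewicz. Then there is an uncountable $B\subset A$ such that $Z$ is covered by at most $\w_1$ compact sets missing $B$.
\end{lemma}
\begin{proof}
Enumerate $A=\{x_\alpha:\alpha<\w_1\}$ without repetitions. By Lemma~\ref{basics}(3), for each $\alpha$ there is an increasing sequence $\la F_{\alpha,m}:m\in\w\ra$ of compact sets whose union contains $Z$ and misses $\{x_\gamma:\gamma\leq\alpha\}$. For $\alpha<\beta$ set
$$H_{\alpha\beta}=F_{\alpha,m}\cap F_{\beta,m},\quad\text{where }m=\Delta(x_\alpha,x_\beta).$$
Let $\mathbb P$ consist of the finite sets $p\subset\w_1$ such that $x_\gamma\notin H_{\alpha\beta}$ whenever $\alpha<\beta<\gamma$ belong to $p$. Order $\mathbb P$ by reverse inclusion.

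We show that $\mathbb P$ is ccc. Let $\la p_\xi:\xi<\w_1\ra$ be distinct conditions. After thinning out, we may assume that $p_\xi=r\cup q_\xi$, where all $q_\xi$ have the same size $k>0$, and $r<q_\xi<q_\eta$ elementwise for $\xi<\eta$. Let $t_\xi\in(2^\w)^k$ list the points $x_\alpha$, $\alpha\in q_\xi$, in the order of their indices. By second countability, there is $\xi$ such that every neighbourhood of $t_\xi$ contains $t_\zeta$ for uncountably many $\zeta$.

Fix $\eta>\xi$, and let $m_0$ exceed $\Delta(x_\alpha,x_\beta)$ for all distinct $\alpha,\beta\in p_\xi\cup p_\eta$. The compact set
$$H=\bigcup_{\alpha\in q_\eta}F_{\alpha,m_0}$$
contains no coordinate of $t_\xi$, because $q_\xi<q_\eta$. Choose $\zeta>\eta$ such that each coordinate of $t_\zeta$ lies outside $H$ and agrees below $m_0$ with the corresponding coordinate of $t_\xi$. Then $\Delta(x_\alpha,x_\beta)<m_0$ also for all $\alpha\in q_\eta$ and $\beta\in q_\zeta$.

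Consider a triple $\alpha<\beta<\gamma$ in $p_\eta\cup p_\zeta$ which is contained in neither of these two conditions. Then $\gamma\in q_\zeta$, and at least one of $\alpha,\beta$ is in $q_\eta$. Either $\alpha,\beta\in p_\eta$, or $\alpha\in q_\eta$ and $\beta\in q_\zeta$. In both cases $\Delta(x_\alpha,x_\beta)<m_0$, so $H_{\alpha\beta}\subset H$ and $x_\gamma\notin H_{\alpha\beta}$. Thus $p_\eta\cup p_\zeta\in\mathbb P$, which proves the ccc.

Under $\MA$ every uncountable subset of a ccc poset has an uncountable centered subset. Applying this to the singletons, we get an uncountable $I\subset\w_1$ with $[I]^{<\w}\subset\mathbb P$. Let $B=\{x_\gamma:\gamma\in I\}$. If $\alpha<\beta$ are in $I$, then $H_{\alpha\beta}$ contains no $x_\gamma\in B$. For $\gamma\leq\beta$ this follows from the choice of the sets $F_{\beta,m}$, and for $\gamma>\beta$ from $\{\alpha,\beta,\gamma\}\in\mathbb P$.

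It remains to check that these sets cover $Z$. Given $z\in Z$, there is $m$ such that $z\in F_{\alpha,m}$ for uncountably many $\alpha\in I$. Two such indices $\alpha<\beta$ satisfy $\Delta(x_\alpha,x_\beta)\geq m$, and then $z\in H_{\alpha\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ma}]
1. By Lemma~\ref{nonlindelof} it suffices to show that no $A$ is $\w_1$-concentrated on a Hurewicz set $Z\subset 2^\w\setminus A$. Given such disjoint $A$ and $Z$ with $|A|=\w_1$, let $B$ and the family $\mathcal H$ of compact sets be provided by Lemma~\ref{freeze}. Let $\mathcal C$ be the countable family of clopen subsets of $2^\w$. Any finitely many of the sets
$$\{U\in\mathcal C:x\in U\}\quad(x\in B),\qquad\{U\in\mathcal C:U\cap H=\emptyset\}\quad(H\in\mathcal H)$$
have infinite intersection. Since $\hot p>\w_1$, they have an infinite pseudointersection, which we enumerate without repetitions as $\{U_n:n\in\w\}$. The compact sets $K_m=\bigcap_{n\geq m}U_n$ cover $B$ and miss $\bigcup\mathcal H\supset Z$. One of them contains uncountably many points of $A$, so $A$ is not $\w_1$-concentrated on $Z$.

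2. List the compact sets having uncountable intersection with $A$ as $\la K_\alpha:\alpha<\hot c\ra$. List the open sets containing all but countably many points of $A$ as $\la O_\alpha:\alpha<\hot c\ra$. Let $P_\alpha\subset K_\alpha$ be the set of condensation points of $A\cap K_\alpha$. It is a nonempty perfect set, and each of its nonempty relatively open subsets contains uncountably many points of $A$. Hence every $O_\beta\cap P_\alpha$ is dense in $P_\alpha$. As $\covM=\hot c>\w_1$, we can pick
$$z_\alpha\in\Bigl(P_\alpha\cap\bigcap_{\beta\leq\alpha}O_\beta\Bigr)\setminus A.$$
The set $Z=\{z_\alpha:\alpha<\hot c\}$ misses $A$ and meets every $K_\alpha$, so $A$ is $\w_1$-concentrated on $Z$. By Lemma~\ref{michael} it is enough to prove that $Z$ is Menger.

Let $\U_n$, $n\in\w$, be covers of $Z$ by open subsets of $2^\w$. The set $A'=A\cap\bigcap_n\bigcup\U_n$ contains all but countably many points of $A$. It is Menger because $\w_1<\hot d=\hot c$. Choose finite $\V_n\subset\U_n$ for even $n$ which together cover $A'$. The union of all their members is some $O_\beta$, and so contains $z_\alpha$ for all $\alpha\geq\beta$. The rest of $Z$ has size less than $\hot d$, and can therefore be covered by finite subfamilies of the $\U_n$ with odd $n$.
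\end{proof}

\begin{thebibliography}{99}

\bibitem{Bla10} A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{FM} G.~Fernandes, R.~M.~Mezabarba, \emph{The existence of Michael spaces is independent of ZFC}, preprint, 2026, arXiv:2612.35402.

\bibitem{JMSS} W.~Just, A.~W.~Miller, M.~Scheepers, P.~J.~Szeptycki, \emph{The combinatorics of open covers II}, Topology Appl. \textbf{73} (1996), 241--266.

\bibitem{Kun11} K.~Kunen, \emph{Set Theory}, College Publications, London, 2011.

\bibitem{Mic63} E.~Michael, \emph{The product of a normal space and a metric space need not be normal}, Bull. Amer. Math. Soc. \textbf{69} (1963), 375--376.

\bibitem{MTZ} A.~W.~Miller, B.~Tsaban, L.~Zdomskyy, \emph{Selective covering properties of product spaces}, Ann. Pure Appl. Logic \textbf{165} (2014), 1034--1057.

\bibitem{Rec94} I.~Rec{\l}aw, \emph{Every Lusin set is undetermined in the point-open game}, Fund. Math. \textbf{144} (1994), 43--54.

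\bibitem{RZ} D.~Repov\v{s}, L.~Zdomskyy, \emph{Products of Hurewicz spaces in the Laver model}, Bull. Symb. Log. \textbf{23} (2017), 324--333.

\bibitem{ST17} P.~Szewczak, B.~Tsaban, \emph{Products of Menger spaces: a combinatorial approach}, Ann. Pure Appl. Logic \textbf{168} (2017), 1--18.

\bibitem{ST19} P.~Szewczak, B.~Tsaban, \emph{Products of general Menger spaces}, Topology Appl. \textbf{255} (2019), 41--55.

\bibitem{STZ} P.~Szewczak, B.~Tsaban, L.~Zdomskyy, \emph{Finite powers and products of Menger sets}, Fund. Math. \textbf{253} (2021), 257--275.

\bibitem{Tod95} S.~Todor\v{c}evi\'c, \emph{Aronszajn orderings}, Publ. Inst. Math. (Beograd) \textbf{57} (1995), 29--46.

\bibitem{Zdo18} L.~Zdomskyy, \emph{Products of Menger spaces in the Miller model}, Adv. Math. \textbf{335} (2018), 170--179.

\end{thebibliography}

\end{document}
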